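\documentclass[twoside,onecolumn,11pt,technote]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\hur}{\mathcal{H}}
\newcommand{\Hur}{\mathbb{H}_{\mathcal{H}}}

\begin{document}

\title{Parity and Commutators in the Analysis of Dense Space-Time Lattice Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the main result of Hollanti, Lahtonen,
and Lu on space-time (ST) lattices for four transmit antennas. The result says
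that four nested quaternionic lattices, shaped like $\Z^8$, $D_8$,
$D_4\perp D_4$, and $E_8$, have minimum determinants $1$, $4$, $16$, and $64$,
and that the last one is an ideal of a maximal order. We obtain all four minima
from the parities of two integers, with no use of orders, ideals, or determinant
inequalities. The order is then shown to be maximal because one of its
commutators is a unit. This step needs no discriminant, dual lattice, or case
analysis.
\end{abstract}

\section{Introduction and background}
\label{intro}

Division algebras have been a source of fully diverse ST block codes since the
\emph{Alamouti code} \cite{Alam} and the general constructions of \cite{SRS}.
Hollanti, Lahtonen, and Lu \cite{HLL} showed that the choice of a lattice within
the algebra matters as well. In a quaternion algebra over $\Q(\sqrt2)$ they
found a chain $L_6\subset L_5\subset L_4\subset L_2$ of lattices, and they
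determined the shape, index, and minimum determinant of each
\cite[Proposition 5.1]{HLL}. They also proved that $L_6$ comes from an ideal of
an order $\hur$, and that $\hur$ is maximal \cite[Proposition 3.6]{HLL}. We take
these statements together as their main theorem, and state it in full as
Theorem \ref{main}. Their discussion of decoding, simulations, and the
diversity-multiplexing tradeoff is a separate matter that we do not revisit.

In \cite{HLL}, the bound for $L_4$ rests on a relative norm and on a determinant
inequality for commuting matrices. The bounds for $L_5$ and $L_6$ require
constructing $\hur$ first and recognizing both lattices as principal ideals.
Maximality is proved by restricting the eight coordinates of a hypothetical new
element until three candidates remain, and then excluding these.

The order $\hur$ already occurs in Vign\'eras' book \cite[p.~141]{V}; see also
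\cite[Section 3.2]{ADH}. The shortest maximality proof that we know of is the
discriminant test \cite[Corollaire III.5.3]{V}, and discriminants are also the
standard tool in later work on dense lattices \cite{HLRV}, \cite{VHO},
\cite{ADH}. Remark \ref{comparison} compares that test with our argument.

This note makes two simplifications.
\begin{itemize}
\item Every determinant in question has the form $(\alpha^2-2\beta^2)^2$ with
integers $\alpha$ and $\beta$. The three steps down the chain force in turn
$2\mid\alpha$, $2\mid\beta$, and $4\mid\alpha$. This gives all the minimum
determinants before any order has been defined.
\item If $\Gamma\supseteq\hur$ is an order, then left multiplications by
elements of $\hur$ commute with one another on $\Gamma/\hur$. But $\hur$
contains $x$ and $y$ for which $xy-yx$ is a unit, so $\Gamma=\hur$. The relation
that exhibits this unit is the one already needed to see that $\hur$ is a ring.
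\end{itemize}
From algebraic number theory we use two facts only: a sum of algebraic integers
is an algebraic integer, and the algebraic integers of $\Q(\sqrt2)$ form the
ring $\Z[\sqrt2]$. No result of \cite{HLL} is assumed.

For a lattice $L$ of square complex matrices, the \emph{minimum determinant} is
$$
\delta(L)=\inf\{\det(MM^H)\mid M\in L,\ M\ne0\},
$$
where $M^H$ is the conjugate transpose of $M$. It governs the coding gain
\cite{TSC}. Matrices carry the Frobenius norm and, as in \cite{HLL},
\emph{isometric} means isometric up to a scaling factor. Our model lattices are
\begin{align*}
D_n&=\{x\in\Z^n\mid x_1+\cdots+x_n\in2\Z\},\\
E_8&=\{x\in\Z^8\mid \text{all $x_t$ have the same parity},\
x_1+\cdots+x_8\in4\Z\}.
\end{align*}

Section \ref{lattices} deals with the determinants and shapes of the lattices,
and Section \ref{orders} with the order and its ideals. The results are
collected in Section \ref{summary}.

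\section{Quaternions and lattice constructions}
\label{lattices}

Let $\mathbb{H}=\C\oplus j\C$ be the Hamiltonian quaternions, with $j^2=-1$,
$k=ij$, and $zj=jz^*$ for $z\in\C$. We write $q^*$ for the quaternion conjugate.
It extends complex conjugation and satisfies $(pq)^*=q^*p^*$.

Put $\G=\Z[i]$ and $\I=(1+i)\G$. The groups $\G/\I$ and $\I/2\G$ both have two
elements, and for $z=a+bi\in\G$,
\begin{equation}
\label{parity}
z\in\I\quad\Longleftrightarrow\quad a\equiv b\pmod 2
\quad\Longleftrightarrow\quad |z|^2\text{ is even}.
\end{equation}
If $z\notin\I$, then exactly one of $a,b$ is odd, so $|z|^2\equiv1\pmod4$.

\subsection{The base lattice}

Let $\xi=(1+i)/\sqrt2$ and $\HH=\Q(\xi)\oplus j\Q(\xi)$. Throughout, we identify
$c=(c_1,c_2,c_3,c_4)\in\Q(i)^4$ with the quaternion
$c_1+\xi c_2+jc_3+j\xi c_4\in\HH$. In these coordinates, left multiplication by
$c$ has the matrix
$$
M(c)=\begin{pmatrix}
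c_1&ic_2&-c_3^*&-c_4^*\\
c_2&c_1&ic_4^*&-c_3^*\\
c_3&ic_4&c_1^*&c_2^*\\
c_4&c_3&-ic_2^*&c_1^*
\end{pmatrix}.
$$
The \emph{base lattice} is $L_2=M(\Lambda_2)$, where $\Lambda_2=\G^4$. To each
$c$ we attach the numbers
$$
\alpha=\sum_{t=1}^4|c_t|^2,\qquad
w=c_1^*c_2+c_3^*c_4,\qquad
\beta=\Re w-\Im w .
$$

\begin{lemma}
\label{det}
If $c\in\Q(i)^4$ is non-zero and $M=M(c)$, then
$\det(MM^H)=(\alpha^2-2\beta^2)^2\neq0$.
\end{lemma}

\begin{IEEEproof}
The matrix $T=\left(\begin{smallmatrix}0&i\\1&0\end{smallmatrix}\right)$
satisfies $T^H=T^{-1}=-iT$. Hence $A=c_1I+c_2T$, $B=c_3I+c_4T$, and their
conjugate transposes all commute. Since
$M=\left(\begin{smallmatrix}A&-B^H\\B&A^H\end{smallmatrix}\right)$, the matrix
$M^HM$ is block diagonal, and both of its blocks equal
$$
A^HA+B^HB=\alpha I+(w-iw^*)T=
\begin{pmatrix}\alpha&(1+i)\beta\\(1-i)\beta&\alpha\end{pmatrix}.
$$
This gives the formula. The value is non-zero because $\alpha>0$ and $\beta$ are
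rational, whereas $\sqrt2$ is not.
\end{IEEEproof}

\begin{remark}
Block computations of this kind are standard for quasi-orthogonal codes
\cite{J}, \cite{SX}, and this one appears in the proof of
\cite[Proposition 2.4]{HLL}. We have only displayed the factor $1\pm i$ in the
off-diagonal entries. It produces the coefficient $2$ on which the next proof
depends.
\end{remark}

\subsection{Dense sublattices and their minimum determinants}

Write $s=c_1+c_2+c_3+c_4$. The sublattices of \cite{HLL}, whose numbering we
keep, are $L_m=M(\Lambda_m)$, where
\begin{align*}
\Lambda_4&=\{c\in\G^4\mid s\in\I\},\\
\Lambda_5&=\{c\in\G^4\mid c_1+c_3\in\I,\ c_2+c_4\in\I\},\\
\Lambda_6&=\{c\in\G^4\mid c_1\equiv c_2\equiv c_3\equiv c_4\!\!\pmod{\I},\
s\in2\G\}.
\end{align*}
As $2\in\I$, we have
$\Lambda_6\subseteq\Lambda_5\subseteq\Lambda_4\subseteq\Lambda_2$.

\begin{proposition}
\label{mindet}
The minimum determinants of $L_2$, $L_4$, $L_5$, and $L_6$ are $1$, $4$, $16$,
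and $64$ respectively.
\end{proposition}

\begin{IEEEproof}
On $\Lambda_2$, both $\alpha$ and $\beta$ are integers. We go down the chain
using (\ref{parity}).
\begin{itemize}
\item On $\Lambda_4$, an even number of the $c_t$ lie outside $\I$. So
$2\mid\alpha$.
\item On $\Lambda_5$, we have $w\equiv2c_1^*c_2\equiv0\pmod{\I}$. So also
$2\mid\beta$.
\item On $\Lambda_6$, either no $c_t$ lies in $\I$, and then
$\alpha\equiv1+1+1+1\pmod4$, or $c_t=(1+i)d_t$ with $d\in\Lambda_4$, and then
$\alpha(c)=2\alpha(d)$. So also $4\mid\alpha$.
\end{itemize}
Thus for $c\ne0$ the non-zero integer $\alpha^2-2\beta^2$ is a multiple of $1$,
$2$, $4$, and $8$ respectively. These four values are attained:
$$
\begin{array}{c|cccc}
 &\Lambda_2&\Lambda_4&\Lambda_5&\Lambda_6\\ \hline
c&(1,0,0,0)&(1,1,0,0)&(1,0,1,0)&(1,1,1,1)\\
(\alpha,\beta)&(1,0)&(2,1)&(2,0)&(4,2)\\
\alpha^2-2\beta^2&1&2&4&8
\end{array}
$$
By Lemma \ref{det}, the minimum determinants are their squares.
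\end{IEEEproof}

The shapes and indices can be read off from the definitions. The descriptions of
root lattices involved are classical \cite{CS}.

\begin{proposition}
\label{shape}
The lattices $L_2$, $L_4$, $L_5$, and $L_6$ are isometric to $\Z^8$, $D_8$,
$D_4\perp D_4$, and $E_8$. Their indices in $L_2$ are $1$, $2$, $4$, and $16$.
\end{proposition}

\begin{IEEEproof}
Since $\|M(c)\|^2=4\alpha$, we may work with the real coordinates of
$c_t=a_t+b_ti$. By (\ref{parity}), the definitions of $\Lambda_2$, $\Lambda_4$,
and $\Lambda_5$ are then those of $\Z^8$, $D_8$, and $D_4\perp D_4$. They impose
zero, one, and two independent parity checks, so the indices are $1$, $2$,
and $4$.

For $\Lambda_6$, apply the similarity $(a_t,b_t)\mapsto(a_t-b_t,a_t+b_t)$. It
maps $\I$ onto the pairs of even integers and $\G\setminus\I$ onto the pairs of
odd integers. So the $c_t$ are congruent modulo $\I$ exactly when the eight new
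coordinates have the same parity. In that case $s\in\I$, so $s\in2\G$ exactly
when the new coordinate sum $2\Re s$ lies in $4\Z$. The image of $\Lambda_6$ is
therefore $E_8$.

Finally, $\Lambda_6$ is the kernel of the map
$\Lambda_5\to\G/\I\times\I/2\G$, $c\mapsto(c_1+c_2,s)$. The vectors $(1,0,1,0)$
and $(1+i,0,0,0)$ show that this map is onto. Hence $[\Lambda_5:\Lambda_6]=4$.
\end{IEEEproof}

\section{Orders and ideals}
\label{orders}

\subsection{The maximal order}

\begin{definition}
A \emph{$\Z$-order} of $\HH$ is a subring that contains $1$, is finitely
generated as a $\Z$-module, and spans $\HH$ over $\Q$. It is \emph{maximal} if
no other $\Z$-order contains it.
\end{definition}

Let $\rho=(1+i+j+k)/2$. The \emph{Hurwitz quaternions}
$\Hur=\Z\rho+\Z i+\Z j+\Z k$ are those whose four real coordinates all lie in
$\Z$ or all lie in $\frac12+\Z$. They form a ring, since $\rho^2=\rho-1$ and
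multiplication by $i$, $j$, or $k$ on either side permutes the coordinates up to
sign. We put
$$
\hur=\Hur+\Hur\,\xi .
$$

\begin{lemma}
\label{ring}
The set $\hur$ is a $\Z$-order of $\HH$ containing $\Z[\sqrt2]$, and
\begin{equation}
\label{comm}
\rho\xi-\xi\rho=j\xi .
\end{equation}
\end{lemma}

\begin{IEEEproof}
The map $q\mapsto\xi q\xi^{-1}$ fixes $1$ and $i$, and sends $j$ to $k$ and $k$
to $-j$. It therefore sends $\rho$ to $\rho-j$. This proves (\ref{comm}) and
shows that $\xi\Hur=\Hur\xi$. As $\xi^2=i\in\Hur$, it follows that $\hur$ is a
ring. It is finitely generated, spans $\HH$, and contains $\sqrt2=(1-i)\xi$.
\end{IEEEproof}

Relation (\ref{comm}) is recorded in \cite[Section II-A]{HLL} as a sample check
that $\hur$ is closed under multiplication. It also implies maximality.

\begin{proposition}
\label{max}
The $\Z$-order $\hur$ is maximal.
\end{proposition}

\begin{IEEEproof}
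Let $\Gamma\supseteq\hur$ be a $\Z$-order. Write $p\equiv p'$ when
$p-p'\in\hur$. Such a congruence may be multiplied on either side by an element
of $\hur$.

As $\Gamma$ is finitely generated, each $q\in\Gamma$ is a root of a monic
polynomial over $\Z$. Its conjugate $q^*$ is a root of the same polynomial in
the field $\R[q]$. So $q+q^*$ is an algebraic integer of
$\HH\cap\R=\Q(\sqrt2)$, and lies in $\Z[\sqrt2]\subseteq\hur$. In other words,
$$
q^*\equiv-q\qquad\text{for all }q\in\Gamma.
$$
In particular, $x^*\in\hur$ whenever $x\in\hur$. Consequently
\begin{equation}
\label{swap}
xq\equiv-(xq)^*=-q^*x^*\equiv qx^*
\qquad\text{for all }x\in\hur,\ q\in\Gamma .
\end{equation}
Apply (\ref{swap}) with $x=\xi$, once to $q$ and once to $\rho q$. This gives
$$
\rho(\xi q)\equiv\rho q\xi^*\equiv\xi(\rho q).
$$
By (\ref{comm}), we get $j\xi q\in\hur$. Since $(j\xi)^2=-1$, also
$q=-j\xi(j\xi q)\in\hur$. Thus $\Gamma=\hur$.
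\end{IEEEproof}

\begin{remark}
\label{comparison}
In its shortest form, the discriminant proof also starts from the ring property
and the integrality of $q+q^*$. One then finds a $\Z[\sqrt2]$-basis of $\hur$
and checks that the trace form has unit determinant on it. It follows that
$\hur$ is its own dual, while any larger order would lie in that dual. In the
proof above, the line (\ref{swap}) replaces the basis, the determinant, and the
duality.

The link between commutators and discriminants is classical: the reduced traces
of the elements $(xy-yx)z^*$ generate the reduced discriminant of a quaternion
order \cite[Section 15.4]{Voi}. So the fact that a unit commutator forces
maximality follows from known theory. What we contribute is the direct
derivation, which we have not seen elsewhere. Its last step, where left
multiplications commute because they are also right multiplications, is a
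familiar interchange argument in the style of Eckmann and Hilton \cite{EH}.
\end{remark}

\subsection{The sublattices as ideals}

It remains to connect the lattices with the order. The generators below are
those found in \cite{HLL}.

\begin{proposition}
\label{ideals}
We have $\Lambda_5=\hur(1+i)$ and $\Lambda_6=\hur(1+i)(1+\xi)$.
\end{proposition}

\begin{IEEEproof}
From $\rho(1+i)=i+j$ we get $\Hur=\rho\G\oplus j\G$, and hence
\begin{equation}
\label{basis}
\hur=\rho\G\oplus\rho\xi\G\oplus j\G\oplus j\xi\G .
\end{equation}
By the same identity, $\hur(1+i)$ is the $\G$-span of $(i,0,1,0)$, $(0,i,0,1)$,
$(0,0,1+i,0)$, and $(0,0,0,1+i)$. This span is $\Lambda_5$.

Right multiplication by $1+\xi$ is the map
$$
c\mapsto(c_1+ic_2,\ c_1+c_2,\ c_3+ic_4,\ c_3+c_4).
$$
For $c\in\Lambda_5$, the four entries are congruent modulo $\I$, and their sum
$2(c_1+c_3)+(1+i)(c_2+c_4)$ lies in $2\G$. So
$\Lambda_5(1+\xi)\subseteq\Lambda_6$. The map has real determinant $|1-i|^4=4$,
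which equals $[\Lambda_5:\Lambda_6]$, so this inclusion is an equality.
\end{IEEEproof}

\begin{remark}
Formula (\ref{basis}) is the definition of $\hur$ in \cite{HLL}. Three auxiliary
statements of that paper now follow as well.
\begin{itemize}
\item Dividing all the $c_t$ by $1+i$ takes $\Lambda_5$ to $\hur$ and halves
$\alpha$ and $\beta$. So $L_3=M(\hur)$ has minimum determinant $16/16=1$.
\item The same division takes $\Lambda_6$ to $\hur(1+\xi)$. This left ideal is
therefore a copy of $E_8$ of index $4$ in $\hur$.
\item By Lemma \ref{det} and (\ref{parity}), $L_4$ consists of the matrices in
the ring $L_2$ for which $\det(MM^H)$ is even. So it is a two-sided ideal of
$L_2$.
\end{itemize}
\end{remark}

\section{Summary and energy considerations}
\label{summary}

Propositions \ref{mindet}, \ref{shape}, \ref{max}, and \ref{ideals} together
prove the following.

\begin{thm}[Hollanti, Lahtonen, and Lu]
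\label{main}
The lattices $L_2\supset L_4\supset L_5\supset L_6$ have the following
parameters.
$$
\begin{array}{l|cccc}
 &L_2&L_4&L_5&L_6\\ \hline
\text{isometric to}&\Z^8&D_8&D_4\perp D_4&E_8\\
\text{index in }L_2&1&2&4&16\\
\text{minimum determinant}&1&4&16&64
\end{array}
$$
Moreover, $\hur$ is a maximal $\Z$-order of $\HH$, and $L_5$ and $L_6$ are the
images under $M$ of its proper left ideals $\hur(1+i)$ and $\hur(1+i)(1+\xi)$.
\hfill\IEEEQED
\end{thm}

Scaling one of these lattices by $r>0$ multiplies both its minimum determinant
and its fundamental volume by $r^8$. At minimum determinant one, the volume
relative to $L_2$ is thus the index divided by the minimum determinant in the
table. We recover the values $1$, $1/2$, $1/4$, and $1/4$ that underlie the
energy comparison in \cite{HLL}.

\section{Conclusions}

The minimum determinants and the maximality of $\hur$ can be proved
independently of each other. The former come from the power of two dividing
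$\alpha^2-2\beta^2$, and the latter from the relation $\rho\xi-\xi\rho=j\xi$.

The commutator argument is not tied to $\HH$. It applies to any quaternion order
over a number field that contains the integers of the center and has a unit
commutator. It does not detect every maximal order, however. For example, $\Hur$
is maximal in the rational quaternions, but it maps onto the field of four
elements and so has no unit commutator.

\begin{thebibliography}{99}

\bibitem{Alam}
S. M. Alamouti, ``A simple transmit diversity technique for wireless
communications,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~16, pp.~1451--1458,
1998.

\bibitem{SRS}
B. A. Sethuraman, B. S. Rajan, and V. Shashidhar, ``Full-diversity, high-rate
space-time block codes from division algebras,'' \emph{IEEE Trans. Inf. Theory},
vol.~49, pp.~2596--2616, 2003.

\bibitem{HLL}
C. Hollanti, J. Lahtonen, and H.-f. Lu, ``Maximal orders in the design of dense
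space-time lattice codes,'' arXiv:0803.2639, 2008.

\bibitem{V}
M.-F. Vign\'eras, \emph{Arithm\'etique des Alg\`ebres de Quaternions}, Lecture
Notes in Mathematics, vol.~800. Springer, 1980.

\bibitem{ADH}
L. Amor\'os, M. T. Damir, and C. Hollanti, ``Even unimodular lattices from
quaternion algebras,'' arXiv:2109.09993, 2021.

\bibitem{HLRV}
C. Hollanti, J. Lahtonen, K. Ranto, and R. Vehkalahti, ``On the densest MIMO
lattices from cyclic division algebras,'' arXiv:cs/0703052, 2007.

\bibitem{VHO}
R. Vehkalahti, C. Hollanti, and F. Oggier, ``Fast-decodable asymmetric
space-time codes from division algebras,'' arXiv:1010.5644, 2010.

\bibitem{TSC}
V. Tarokh, N. Seshadri, and A. R. Calderbank, ``Space-time codes for high data
rate wireless communication: Performance criterion and code construction,''
\emph{IEEE Trans. Inf. Theory}, vol.~44, pp.~744--765, 1998.

\bibitem{J}
H. Jafarkhani, ``A quasi-orthogonal space-time block code,'' \emph{IEEE Trans.
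Commun.}, vol.~49, pp.~1--4, 2001.

\bibitem{SX}
W. Su and X.-G. Xia, ``Signal constellations for quasi-orthogonal space-time
block codes with full diversity,'' \emph{IEEE Trans. Inf. Theory}, vol.~50,
pp.~2331--2347, 2004.

\bibitem{CS}
J. H. Conway and N. J. A. Sloane, \emph{Sphere Packings, Lattices and Groups},
3rd ed. Springer, 1999.

\bibitem{Voi}
J. Voight, \emph{Quaternion Algebras}, Graduate Texts in Mathematics, vol.~288.
Springer, 2021.

\bibitem{EH}
B. Eckmann and P. J. Hilton, ``Group-like structures in general categories I.
Multiplications and comultiplications,'' \emph{Math. Ann.}, vol.~145,
pp.~227--255, 1962.

\end{thebibliography}

\end{document}
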